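\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title[Toeplitz-composition $C^*$-algebras for rational maps]
{Toeplitz-composition $C^*$-algebras for rational maps and a Weyl law on Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

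\begin{document}

\begin{abstract}
Let $R$ be a rational map of degree $d\ge2$ with nonempty Fatou set. We show that the Toeplitz operators and the composition operator on the square integrable holomorphic $1$-forms over the Fatou set generate, modulo the compact operators, the Kajiwara--Watatani algebra $\cO_R(J_R)$. For a polynomial with connected Julia set the same algebra is realized on the classical Hardy space. The quotient depends only on the topological dynamics, but the operators determine the fractal geometry. If $R$ is hyperbolic and not conjugate to $z^{\pm d}$, we prove that the singular values of the associated Hankel operators obey a Weyl law governed by the Hausdorff dimension and the Hausdorff measure of $J_R$. In particular, the Connes--Sullivan trace formula for Julia sets comes from an asymptotic formula for individual eigenvalues.

\medskip\par\noindent
KEYWORDS: composition operator, Toeplitz operator, $C^*$-algebra, Julia set, Hankel operator, Weyl law

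\medskip\par\noindent
AMS SUBJECT CLASSIFICATION: 46L55, 47B33, 47B35, 37F35, 58B34
\end{abstract}

\maketitle

\section{Introduction}

An analytic self-map $\varphi$ of the unit disk $\D$ acts on the Hardy space $H^2$ by $C_\varphi g=g\circ\varphi$. This operator and the shift generate the Toeplitz-composition $C^*$-algebra of $\varphi$. Its image in the Calkin algebra has been computed for linear fractional maps; see Kriete, MacCluer and Moorhouse \cite{KMM} and Quertermous \cite{Que}. Jury \cite{Jury} showed that the composition operators of a Fuchsian group $\Gamma$ lead to the crossed product $C(\T)\rtimes\Gamma$.

In complex dynamics the counterpart of this crossed product is the algebra $\cO_R(J_R)$ which Kajiwara and Watatani \cite{KW} attached to a rational map $R$ on its Julia set. It is simple and purely infinite, and its $K$-theory was computed by Hume \cite{Hume}. Hamada and Watatani \cite{HW} found that the two subjects meet: for a finite Blaschke product $R$ of degree $d\ge2$ fixing the origin, the Toeplitz-composition algebra is an extension of $\cO_R(J_R)$ by the compact operators. Hamada treated the remaining finite Blaschke products in \cite{Ham1}. In \cite{Ham2} he represented $\cO_R(J_R)$, for general $R$, on the $L^2$ space of the measure of maximal entropy, where there are no analytic functions and no Toeplitz extension.

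Two questions arise from \cite{HW}. Is the relation peculiar to the circle, or is $\cO_R(J_R)$ an algebra of symbols of Toeplitz and composition operators for a general rational map? And since the quotient algebra forgets the conformal class of $R$, as observed there, what geometry do the operators themselves retain? We answer the first question whenever the Fatou set is nonempty, and give a quantitative answer to the second for hyperbolic maps.

Let $\Omega$ be a completely invariant union of Fatou components. The map $R$ acts by pull-back on the Bergman space of holomorphic $1$-forms on $\Omega$. Theorem \ref{thm:ext} states that this operator and the Toeplitz operators $T_f$ generate an extension of $\cO_R(J_R)$ by the compact operators. No assumption is made on the critical points or on the regularity of $J_R$. If $\Omega$ is a simply connected domain, there is a version on $H^2$, which contains the theorem of \cite{HW} and covers every polynomial with connected Julia set.

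Our main result is Theorem \ref{thm:weyl}. Let $H_f$ be the Hankel operator, so that $H_f^*H_f=T_{|f|^2}-T_f^*T_f$, and let $\mu_j(H_f)$ be its singular values. Suppose that $R$ is hyperbolic and not conjugate to $z^{\pm d}$, and let $\delta$ be the Hausdorff dimension of $J_R$. Then there is a constant $c>0$ such that
\[
\lim_{j\to\infty}j\,\mu_j(H_f)^\delta=c\int_{J_R}\Big|\frac{\partial f}{\partial\bar z}\Big|^\delta\,d\mathcal H^\delta
\]
for every smooth $f$. This holds on the Bergman space for all such $R$ and $\Omega$, including the case $\delta<1$. It also holds on $H^2$ for the polynomials among them whose Julia set is connected.

The closest earlier result is the trace formula of Connes and Sullivan \cite{Con}. It was proved in full by Connes, Sukochev and Zanin \cite{CSZ} for quasi-Fuchsian groups, and by Connes, McDonald, Sukochev and Zanin \cite{CMSZ} for quadratic polynomials in the main cardioid. It expresses Hausdorff measure through a singular trace of a power of the Hardy space Hankel operator, with a constant that is allowed to depend on the trace. Dixmier traces see only logarithmic averages of eigenvalues. The Weyl law gives the individual asymptotics, shows that the constant is the same for all Dixmier traces, and does not require $J_R$ to be a curve or even connected. As far as we know, it is new already for $z^2+\kappa$ with $\kappa$ small and nonzero.

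The link between the two theorems is that the adjoint of the composition operator is a transfer operator. The defining relations of $\cO_R(J_R)$ turn into a functional equation for the zeta function of the Hankel operator, and Ruelle's transfer operator solves this equation. Several ingredients have precedents. Lott \cite{Lott} built $K$-cycles for Kleinian groups from forms on the domain of discontinuity. Toeplitz algebras of plane domains are studied in \cite{ACM}. Commutators are decomposed near the diagonal in \cite{RS}, and Caccioppoli's inequality is iterated to bound off-diagonal blocks in \cite{BH}. Lemma \ref{lem:powers} is a variant of a comparison of operator powers in \cite{CSZ}. The passage from transfer operators to counting asymptotics follows \cite{Lal,PP}.

\section{Toeplitz-composition $C^*$-algebras}

Throughout, $R$ is a rational map of degree $d\ge2$ with Julia set $J=J_R$ and Fatou set $F\ne\emptyset$. We fix a nonempty union $\Omega$ of components of $F$ with $R^{-1}(\Omega)=\Omega$. Then $\partial\Omega=J$. The set $J$ is uniformly perfect \cite{MR}, and so has positive logarithmic capacity. We use two models. Each consists of a space $L=L^2(X)$, a map $\iota:X\to\hC$, a projection $P$ and an operator $W$. We write $M_f$ for multiplication by $f\circ\iota$.

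In the \emph{Bergman model}, $X=\Omega$ and $\iota$ is the inclusion. The space $L$ consists of the measurable forms $\omega=g\,dz$ with $\|\omega\|^2=\int_\Omega|g|^2dA<\infty$; this norm is conformally invariant. The range of $P$ is the space of holomorphic forms in $L$, and
\[
W\omega=R^*\omega=(g\circ R)R'\,dz .
\]
If $\Omega$ is a simply connected domain, differentiation identifies $PL$ with the Dirichlet space of $\Omega$ modulo constants, and $W|_{PL}$ with the ordinary composition operator.

In the \emph{Hardy model} we assume that $\Omega$ is a simply connected domain and choose a conformal map $\phi:\D\to\Omega$. Then $B=\phi^{-1}\circ R\circ\phi$ is a Blaschke product of degree $d$. We take $X=\T$, let $\iota$ be the nontangential boundary function of $\phi$, let $P$ be the projection of $L^2(\T)$ onto $H^2$, and put
\[
Wg=|B'|^{1/2}\,(g\circ B).
\]
If $R$ is a polynomial with connected Julia set and $\Omega$ is the basin of infinity, B\"ottcher's theorem allows us to choose $\phi$ with $B(\zeta)=\zeta^d$. We call this the \emph{polynomial Hardy model}.

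\begin{defn}
For $f\in C(\hC)$ put $T_f=PM_f|_{PL}$ and $H_f=(1-P)M_fP$. The \emph{Toeplitz-composition $C^*$-algebra} $\mathcal{TC}_R$ of the model is generated by the $T_f$, the operator $C=PW|_{PL}$ and the compact operators on $PL$. Its quotient by the compact operators is denoted by $\mathcal{OC}_R$.
\end{defn}

\begin{lem}\label{lem:compact}
In both models $PL$ is infinite dimensional, $[P,M_f]$ is compact for every $f\in C(\hC)$, and $T_f$ is compact if $f|_J=0$.
\end{lem}

\begin{proof}
For the commutators we may assume that $f$ is smooth. In the Hardy model $f\circ\phi$ has finite Dirichlet integral. Its boundary function therefore lies in $H^{1/2}(\T)$, and $[P,M_f]$ is Hilbert--Schmidt. Also $M_f=0$ if $f|_J=0$.

Consider the Bergman model. The complement of each component of $\Omega$ has positive capacity, so the Bergman space of that component is infinite dimensional \cite{Car,Wie}. If $f|_J=0$, then $f|_\Omega\in C_0(\Omega)$ and $T_f$ is compact by Montel's theorem. Let $H^1_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the Sobolev space $H^1(\hC)$. Since $J$ has positive capacity, the Poincar\'e inequality shows that $\|\partial u\|$ is an equivalent norm on $H_0^1(\Omega)$; here $\partial u=u_z\,dz$. By Weyl's lemma,
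\begin{equation}\label{eq:perp}
(1-P)L=\{\partial u:u\in H^1_0(\Omega)\}.
\end{equation}
Since $P\partial(\bar fu)=0$, we have
\begin{equation}\label{eq:hankel}
H_f^*\,\partial u=P(\bar f\,\partial u)=-P(u\,\partial\bar f).
\end{equation}
Thus $H_f$ is compact by Rellich's theorem, and so is $[P,M_f]=H_{\bar f}^*-H_f$.
\end{proof}

\section{$C^*$-algebras associated with complex dynamical systems}

Put $\cL f(y)=\sum_{R(x)=y}f(x)$, counting preimages with multiplicity. The space $C(J)$ is a Hilbert bimodule over itself, with $a\cdot\xi\cdot b=a\xi(b\circ R)$ and $(\xi|\eta)=\cL(\bar\xi\eta)$.

\begin{defn}
The algebra $\cO_R(J)$ is the Cuntz--Pimsner algebra \cite{Pim} of this bimodule.
\end{defn}

It is proved in \cite{KW} that $\cO_R(J)$ is simple and purely infinite, and that a function acts compactly on the bimodule exactly when it vanishes at the critical points in $J$. Call two functions $u,v$ a \emph{local pair} if their supports lie in one open subset of $\hC$ on which $R$ is injective. The product of a local pair acts as the rank one operator $\xi\mapsto u\cdot(\bar v|\xi)$, and such products span a dense subspace of the ideal just described. Hence $\cO_R(J)$ is the universal unital $C^*$-algebra generated by $C(J)$ and an element $S$ with
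\begin{equation}\label{eq:univ}
Sa=(a\circ R)S,\qquad S^*aS=\cL a,\qquad uSS^*v=uv
\end{equation}
for all $a\in C(J)$ and all local pairs $u,v\in C(J)$.

For the rest of this section let $R$ be hyperbolic. Choose the coordinate so that $\infty\notin J$, and write $\Delta(x,t)$ for a Euclidean disk. Let $\delta=\dim_HJ$ and $\nu=\mathcal H^\delta|_J$. On the space $\Lip(J)$ of Lipschitz functions put
\[
\cL_sa=\cL(|R'|^{-s}a),\qquad s\in\C .
\]
We use the following standard facts \cite{Sul,PU,PP}.
\begin{enumerate}
\item[(H1)] $0<\delta<2$, and $\nu(\Delta(x,t))\asymp t^\delta$ for $x\in J$ and $0<t\le1$.
\item[(H2)] For $x\in J$ and small $t$, some iterate of $R$ maps a neighborhood of $x$ in $\Delta(x,t)$ univalently onto a disk of fixed radius centered on $J$, with derivative of modulus $\asymp1/t$.
\item[(H3)] For $\re s=\delta$ the essential spectral radius of $\cL_s$ is less than $1$. We have $\cL_\delta^*\nu=\nu$, and $1$ is a simple eigenvalue of $\cL_\delta$ with a strictly positive eigenfunction. The perturbed eigenvalue of $\cL_s$ has nonzero derivative at $s=\delta$.
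\end{enumerate}
We also use a theorem of Oh and Winter \cite[Theorem 1.1]{OW}.
\begin{enumerate}
\item[(H4)] If $R$ is not M\"obius conjugate to $z^{\pm d}$, the number of periodic orbits in $J$ whose multiplier has modulus less than $t$ is asymptotic to $t^\delta/(\delta\log t)$.
\end{enumerate}

\begin{lem}\label{lem:disks}
There is $\theta>0$ such that, for all small $t$, one can find $N\ge\theta t^{-\delta}$ points $x_k\in J$ and disks $\Delta_k$ of radius $\theta t$ with the following properties: the disks $\Delta(x_k,t)$ are disjoint, and $2\Delta_k\subset\Omega\cap\Delta(x_k,t)$.
\end{lem}

\begin{proof}
The points exist by (H1). Since $\partial\Omega=J$ is compact, each disk of the fixed radius in (H2) centered on $J$ contains a disk in $\Omega$ of definite radius. Pull this disk back by (H2), using $R^{-1}(\Omega)=\Omega$.
\end{proof}

\begin{lem}\label{lem:resolvent}
Suppose that $R$ is not conjugate to $z^{\pm d}$. Then $(1-\cL_s)^{-1}$ is meromorphic in a neighborhood of the line $\re s=\delta$. Its only pole on the line is a simple pole at $\delta$, with residue $a\mapsto h\int a\,d\nu$ for some $h\in\Lip(J)$.
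\end{lem}

\begin{proof}
The behavior near $\delta$ follows from (H3) and analytic perturbation theory. Suppose that $1-\cL_{\delta+iy}$ is not invertible for some real $y\ne0$. By (H3) there is $a\ne0$ with $\cL_{\delta+iy}a=a$. Then $|a|\le\cL_\delta|a|$, and integration against $\nu$ gives equality. So $|a|$ is strictly positive, and equality in the triangle inequality gives $w\circ R=|R'|^{-iy}w$ for $w=a/|a|$. Hence the moduli of all multipliers in $J$ lie in $\exp(2\pi\mathbb Z/y)$. The counting function in (H4) is then constant between consecutive terms of a geometric progression, which contradicts its asymptotics.
\end{proof}

\section{Transfer operators and adjoints of composition operators}

In this section $R$ need not be hyperbolic.

\begin{lem}\label{lem:relations}
In both models
\begin{equation}\label{eq:rel}
WM_f=M_{f\circ R}W,\qquad W^*M_fW=M_{\cL f},\qquad M_uWW^*M_v=M_{uv}
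\end{equation}
for $f\in C(\hC)$ and local pairs $u,v\in C(\hC)$. The commutator $[P,W]$ is compact. It is zero in the Bergman model and in the polynomial Hardy model.
\end{lem}

\begin{proof}
In the Bergman model, a change of variables shows that $W$ is bounded and that $W^*\eta=\sum_\tau\tau^*\eta$ off the critical values, where $\tau$ runs over the local inverse branches of $R$. The first two relations follow. In $WW^*\eta=\sum_\tau(\tau\circ R)^*\eta$, the local pair removes every term except the one with $\tau\circ R=\mathrm{id}$, which gives the third. Clearly $W$ preserves holomorphic forms. So does $W^*$, because isolated singularities of square integrable holomorphic forms are removable. Hence $[P,W]=0$.

In the Hardy model $W^*g(\eta)=\sum_{B(\zeta)=\eta}|B'(\zeta)|^{-1/2}g(\zeta)$. The same calculation gives \eqref{eq:rel} once we know that $\phi$ maps $B^{-1}(\eta)$ bijectively onto $R^{-1}(\phi(\eta))$ for almost every $\eta\in\T$. For almost every $\eta$, the map $\phi$ has nontangential limits at $\eta$ and at its preimages, and by Privalov's uniqueness theorem $\phi(\eta)$ is not a critical value of $R$. The final part of the radius to $\eta$ lifts under $B$ to $d$ disjoint curves, ending nontangentially at the points of $B^{-1}(\eta)$. Their images under $\phi$ are the $d$ lifts under $R$ of a curve ending at $\phi(\eta)$. These lifts end at the $d$ distinct points of $R^{-1}(\phi(\eta))$, as required.

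Finally, $g\mapsto g\circ B$ preserves $H^2$ and $\overline{H^2}$, so its commutator with $P$ has finite rank, and is zero if $B(0)=0$. The function $|B'|^{1/2}$ is smooth on $\T$, and is constant if $B(\zeta)=\zeta^d$.
\end{proof}

\begin{thm}\label{thm:ext}
Let $R$ be a rational map of degree at least two with nonempty Fatou set. In the Bergman model for any $\Omega$, and in the Hardy model whenever it is defined, there is an isomorphism
\[
\mathcal{OC}_R\cong\cO_R(J_R)
\]
sending the class of $T_f$ to $f|_J$ and the class of $C$ to $S$. In particular $\mathcal{OC}_R$ is simple and purely infinite.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:relations}, $P$ commutes modulo compact operators with the $C^*$-algebra $\mathcal B$ generated by $W$ and the $M_f$. Compression to $PL$ therefore defines a surjective unital $*$-homomorphism $\Theta:\mathcal B\to\mathcal{OC}_R$. By Lemma \ref{lem:compact}, $\Theta(M_f)$ depends only on $f|_J$. Every local pair on $J$ extends to a local pair on $\hC$, so \eqref{eq:rel} shows that $\Theta(W)$ and the $\Theta(M_f)$ satisfy \eqref{eq:univ}. We obtain a surjection $\cO_R(J)\to\mathcal{OC}_R$. It is injective because $\cO_R(J)$ is simple and $\mathcal{OC}_R\neq0$.
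\end{proof}

\begin{rem}
Suppose that, in the Hardy model, $|B'|=k\circ\phi$ on $\T$ for a positive $k\in C(\hC)$. Then $C=T_{k^{1/2}}C_B$, and $T_{k^{-1/2}}C-C_B$ is compact. So $C$ can be replaced by the unweighted composition operator $C_B$ in the definition of $\mathcal{TC}_R$. This applies when $J$ is a Jordan curve, and for $\phi(\zeta)=\zeta$ it recovers the theorem of \cite{HW}. It also applies in the polynomial Hardy model, whether or not $J$ is locally connected. Thus the single operator $C_{\zeta^d}$ on $H^2$, together with suitable Toeplitz operators, produces the algebra of every polynomial of degree $d$ with connected Julia set.
\end{rem}

The extension distinguishes the different parts of the Fatou set.

\begin{cor}
Consider the Bergman model. Let $g$ be a M\"obius map with zero $a\in F$ and pole $b\in F$, and let $f\in C(\hC)$ agree with $g$ near $J$. Then
\[
\ind T_f=1_\Omega(b)-1_\Omega(a).
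\]
In particular the extension of Theorem \ref{thm:ext} does not split if $\Omega\ne F$.
\end{cor}

\begin{proof}
Let $N_x$ be the space of forms in $PL$ vanishing at $x$ if $x\in\Omega$, and let $N_x=PL$ otherwise. Its codimension is $1_\Omega(x)$, since the zeros of a nonzero form can be divided out. Multiplication by $g$ maps $N_b$ bijectively onto $N_a$, and it differs from $T_f|_{N_b}$ by a compact operator. This gives the index. If $\Omega\neq F$, the index is nonzero for suitable $a,b$, so the invertible element $f|_J$ has no invertible lift.
\end{proof}

\section{Commutators and Schatten classes}

From now on $R$ is hyperbolic and not conjugate to $z^{\pm d}$, and we work in the Bergman model or the polynomial Hardy model. After a M\"obius change of coordinate, $\infty\notin J$. In the Hardy model the finite critical points are attracted to cycles outside $\Omega$, so we can and do arrange that $\Omega$ is bounded.

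We write $\cS_r$ for the Schatten class, $0<r<\infty$, and $\mu_1(K)\ge\mu_2(K)\ge\cdots$ for the singular values of $K$. Fix $Z\in C^\infty(\hC)$ with $Z(z)=z$ near $J$, let $\varrho$ be the spherical distance to $J$, and put
\[
D_f=[P,M_f],\qquad H=H_{\bar Z}.
\]
Note that $H_f=-D_fP$ and $H^*=D_Z(1-P)$.

\begin{lem}\label{lem:smoothing}
Consider the Bergman model, and let $q>0$. There is $C_q$ such that every square $Q$ satisfies
\[
\|1_QP1_{\hC\setminus3Q}\|_q\le C_q,\qquad\text{and}\qquad \|1_QP\|_q\le C_q\ \text{ if }3Q\cap J=\emptyset .
\]
Moreover $1_KP\in\cS_q$ for every compact $K\subset F$.
\end{lem}

\begin{proof}
By conformal invariance we may assume that $Q$ has side $1$. If $3Q\cap J=\emptyset$, then $3Q$ is contained in $\Omega$ or disjoint from it. Taylor expansion at the center shows that restriction of holomorphic forms from $3Q$ to $Q$ has exponentially decreasing singular values. This gives the second estimate, and the last assertion follows by a finite covering in local coordinates.

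For the first estimate let $\eta\in L$ vanish on $3Q$, and write $(1-P)\eta=\partial u$ as in \eqref{eq:perp}. Then $P\eta=-\partial u$ on $3Q$. For real $\chi\in C_c^\infty(3Q)$ we have
\[
\langle\partial u,\partial(\chi^2u)\rangle=\langle\eta,\partial(\chi^2u)\rangle=0 .
\]
Hence $\|\chi u_z\|_2\le2\|u\chi_z\|_2$, and
$\|\nabla(\chi u)\|_2=2\|(\chi u)_z\|_2\le6\|u\chi_z\|_2$. It follows that
\[
\|u\|_{H^1(t'Q)}\le C(t,t')\,\|u\|_{L^2(tQ)},\qquad1\le t'<t\le3 .
\]
Let $\mathcal E_t$ be the closure in $H^1(tQ)$ of the set of all these $u$. The embedding $H^1(tQ)\to L^2(tQ)$ has singular values $O(j^{-1/2})$, and therefore so does the restriction $\mathcal E_t\to\mathcal E_{t'}$. Composing $k$ restrictions, we see that $\mathcal E_3\to\mathcal E_1$ has singular values at most $C_kj^{-k/2}$. On the subspace of codimension at most one where $u$ has mean zero on $3Q$, the Poincar\'e inequality gives $\|u\|_{H^1(3Q)}\le C\|\eta\|$. All the constants are independent of $Q$ and $\Omega$, and the estimate follows.
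\end{proof}

\begin{lem}\label{lem:blocks}
Up to a null set, $X\times X$ is a disjoint union of countably many rectangles $E_i\times E_i'$ with the following properties.
\begin{enumerate}
\item The operators $P_i=1_{E_i}P1_{E_i'}$ form a bounded subset of $\cS_q$ for every $q>0$.
\item For all but finitely many $i$, the set $\iota(E_i\cup E_i')$ lies in a disk $\Delta(x_i,r_i)$ with $x_i\in J$, and $\sum_ir_i^r<\infty$ for every $r>\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
In the Bergman model, take a square $Q_0$ containing $J$ in its interior. Call a pair $(Q,Q')$ of dyadic subsquares of equal size \emph{separated} if $Q'$ does not meet the interior of $3Q$, or if $3Q\cap J=\emptyset$. The maximal separated pairs, intersected with $\Omega\times\Omega$, partition $(\Omega\cap Q_0)^2$. We add the rectangles $(\Omega\setminus Q_0)\times\Omega$ and $(\Omega\cap Q_0)\times(\Omega\setminus Q_0)$. Lemma \ref{lem:smoothing} gives (1). The parents of a maximal pair of side $t$ are not separated, so both squares lie in a disk of radius $Ct$ centered on $J$. By (H1) there are $O(t^{-\delta})$ such pairs, which gives (2).

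In the Hardy model, take the maximal pairs $(I,I')$ of dyadic arcs of equal length with disjoint closures. After both arcs are rescaled to unit length, the Szeg\H{o} kernel on $I\times I'$ becomes a smooth kernel, with bounds on all derivatives that do not depend on the pair. This gives (1). For a short arc $I$, let $z_I$ be the point of $\D$ on the radius through the midpoint of $I$ with $1-|z_I|=|I|$. The domain $\Omega$ is a John domain \cite{CJY}. Hence $\phi$ is continuous on $\overline\D$ and
\[
\operatorname{diam}\phi(I\cup I')\le C\dist(\phi(z_I),J),
\]
by \cite[Theorem 5.2]{Pom} and Koebe's distortion theorem. Each $I$ occurs in a bounded number of pairs, so Koebe's theorem also gives
\[
\sum_ir_i^r\le C\int_\Omega\dist(z,J)^{r-2}\,dA(z).
\]
By (H1) the $t$-neighborhood of $J$ has area $O(t^{2-\delta})$, so the integral is finite for $r>\delta$.
\end{proof}

Since $0<\delta<2$, we can fix a number $q$ with
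\[
\delta/2<q<\min\{1,3\delta/4\}.
\]

\begin{prop}\label{prop:upper}
Let $f,g\in C^\infty(\hC)$. Then $D_f\in\cS_r$ for every $r>\delta$, and the operators
\[
H_f-M_{f_{\bar z}}H,\qquad[M_g,H],\qquad M_\varrho H,\qquad M_\varrho H^*
\]
belong to $\cS_q$.
\end{prop}

\begin{proof}
For operators $K_i=1_{E_i}K_i1_{E_i'}$ and $0<r\le2$ we have
\begin{equation}\label{eq:sum}
\Big\|\sum_iK_i\Big\|_r^r\le\sum_i\|K_i\|_r^r .
\end{equation}
For $r\le1$ this is the $r$-triangle inequality. For $r=2$ it holds because the rectangles are disjoint, and the other values follow by interpolation.

The operator $D_f$ has integral kernel $K(x,y)(f(\iota y)-f(\iota x))$, where $K$ is the Bergman or Szeg\H{o} kernel. Its block on $E_i\times E_i'$ is $[P_i,M_{f-f(x_i)}]$, whose $\cS_r$ norm is $O(r_i)$. By \eqref{eq:sum} and Lemma \ref{lem:blocks}, the blocks are summable in $\cS_r$ for $\delta<r\le2$. The sum has the same kernel as $D_f$, so $D_f\in\cS_r$.

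Next we claim that
\begin{equation}\label{eq:second}
[M_g,D_f],\qquad M_\varrho D_f,\qquad D_f-M_{f_z}D_Z-M_{f_{\bar z}}D_{\bar Z}
\end{equation}
belong to $\cS_q$. Since $2q>\delta$, it is enough by \eqref{eq:sum} to show that their blocks have $\cS_q$ norm $O(r_i^2)$. For the first two operators this holds because $g-g(x_i)$ and $\varrho$ are $O(r_i)$ on $\Delta(x_i,r_i)$. For the third, let $\ell$ be the first order Taylor polynomial of $f$ at $x_i$. For all but finitely many $i$ the block equals
\[
[P_i,M_{f-\ell}]-M_{f_z-f_z(x_i)}[P_i,M_{Z-x_i}]-M_{f_{\bar z}-f_{\bar z}(x_i)}[P_i,M_{\bar Z-\bar x_i}],
\]
and each term is $O(r_i^2)$. This proves the claim.

We also have $H_Z\in\cS_q$. In the Hardy model $H_Z=0$. In the Bergman model $\partial\bar Z$ has compact support in $F$, so we can use \eqref{eq:hankel} and Lemma \ref{lem:smoothing}. Multiplying the last operator in \eqref{eq:second} by $P$ on the right now gives $H_f-M_{f_{\bar z}}H\in\cS_q$. Further,
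\[
[M_g,H]=-[M_g,D_{\bar Z}]P+D_{\bar Z}D_g\in\cS_q,
\]
because $D_{\bar Z},D_g\in\cS_{2q}$. The assertions about $M_\varrho$ follow from $H=-D_{\bar Z}P$ and $H^*=D_Z(1-P)$.
\end{proof}

\begin{prop}\label{prop:lower}
The operator $H$ does not belong to $\cS_r$ for any $r<\delta$.
\end{prop}

\begin{proof}
In the Hardy model $\delta>1$ by Zdunik's theorem \cite{Zdu}, since the exceptional Chebyshev polynomials are not hyperbolic. So we may assume that $1<r<\delta$. By Peller's theorem \cite[Chapter 6]{Pel}, the Hankel operator with symbol $\bar\phi$ belongs to $\cS_r$ if and only if $\int_\D|\phi'|^r(1-|\zeta|)^{r-2}dA<\infty$. By Koebe's theorem this integral is comparable to $\int_\Omega\dist(z,J)^{r-2}dA$. Lemma \ref{lem:disks} shows that the latter is at least a constant times $t^{r-\delta}$ for all small $t$, so it diverges.

In the Bergman model take the disks $\Delta_k$ of Lemma \ref{lem:disks}. Below, $c_1,c_2,c_3$ are positive constants independent of $t$ and $k$. If $g_1,g_2$ are holomorphic on $2\Delta_k$, then $v=\bar zg_1-g_2$ satisfies $v_{\bar z}=g_1$ and $v_{\bar z\bar z}=0$. The interior estimate for this elliptic equation gives
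\[
\int_{2\Delta_k}|\bar zg_1-g_2|^2\,dA\ge c_1t^2\int_{\Delta_k}|g_1|^2\,dA.
\]
Since $H\omega=\bar Z\omega-P(\bar Z\omega)$ for $\omega\in PL$, we obtain
\[
H^*H\ge c_1t^2\,T,\qquad T=\sum_kP1_{\Delta_k}P,\qquad0\le T\le1 .
\]

We claim that $\|P1_{\Delta_k}P\|\ge c_2$. By (H1) there is $x_k'\in J$ with $6t\le|x_k-x_k'|\le Ct$. Let $\sigma$ and $\sigma'$ be the restrictions of $\nu$ to the disks of radius $\theta t/2$ about $x_k$ and $x_k'$, normalized to have mass one. The form
\[
\omega=\Big(\int\frac{d(\sigma-\sigma')(\xi)}{z-\xi}\Big)dz
\]
is holomorphic on $\hC\setminus J$. Its squared norm on the sphere is a constant times the logarithmic energy of $\sigma-\sigma'$. This energy is invariant under dilations, and is bounded uniformly by (H1). For $z\in\Delta_k$ we have $\theta t\le|z-x_k|\le t$. Hence the integral against $\sigma$ has modulus at least $1/(2t)$, while that against $\sigma'$ has modulus at most $1/(4t)$. So $\|1_{\Delta_k}\omega\|$ is bounded below, and the claim follows.

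Thus $\tr T\ge c_2\theta t^{-\delta}$. For $r<\delta<2$ we have $T^{r/2}\ge T$, and the min-max principle gives
\[
\|H\|_r^r\ge(c_1t^2)^{r/2}\tr T\ge c_3t^{r-\delta}.
\]
Now let $t\to0$.
\end{proof}

\section{Zeta functions and the Weyl law}

Put $A=H^*H$, $p=\delta/2$ and $q_0=2q/3$. Then $0<q_0<p<1$, and $A^s$ is of trace class for $\re s>p$. Let
\[
\Pi=\{s\in\C:q_0<\re s<1\}.
\]
For operator valued functions on $\Pi$ we write $Y_1(s)\approx Y_2(s)$ if their difference is a holomorphic function on $\Pi$ with values in $\cS_1$. The essential point is that $\Pi$ contains the line $\re s=p$.

\begin{lem}\label{lem:powers}
Let $A_1,A_2$ be bounded positive operators.
\begin{enumerate}
\item If $Y$ is bounded and $YA_1-A_2Y\in\cS_{q_0}$, then $YA_1^s\approx A_2^sY$.
\item If $G$ is positive and invertible and $[G,A_1]\in\cS_{q_0}$, then
\[
(GA_1G)^s\approx G^{2s}A_1^s\approx A_1^sG^{2s}.
\]
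\end{enumerate}
\end{lem}

\begin{proof}
We use the formula
\begin{equation}\label{eq:mellin}
x^s=\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{s-1}\frac{x}{x+\lambda}\,d\lambda,\qquad\re x\ge0,\quad s\in\Pi .
\end{equation}
Suppose that operators $U_\lambda$, depending continuously on $\lambda>0$, satisfy
\begin{equation}\label{eq:small}
\mu_j(U_\lambda)\le C\min\{1,\mu_j(K)/\lambda\}
\end{equation}
for some $K\in\cS_{q_0}$. Then $\|U_\lambda\|_1\le C'\min\{\lambda^{-q_0},\lambda^{-1}\}$, and hence $\int_0^\infty\lambda^{s-1}U_\lambda\,d\lambda\approx0$.

(1) The operator
\[
YA_1(A_1+\lambda)^{-1}-A_2(A_2+\lambda)^{-1}Y=\lambda(A_2+\lambda)^{-1}(YA_1-A_2Y)(A_1+\lambda)^{-1}
\]
satisfies \eqref{eq:small}; the two bounds come from the two sides of the identity. Now apply \eqref{eq:mellin}.

(2) Put $A_2=GA_1G$ and $N_\xi=(\xi-G^2)^{-1}$. Integrating over a contour around the spectrum of $G^2$ in the open right half-plane, define
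\[
V_\lambda=\frac1{2\pi i}\oint N_\xi\,\lambda(\xi A_1+\lambda)^{-1}d\xi .
\]
The operators
\[
K_\xi=A_2N_\xi-N_\xi G^2A_1=G[A_1,GN_\xi]
\]
are bounded in $\cS_{q_0}$ on the contour, and
\[
(A_2+\lambda)N_\xi=K_\xi+N_\xi(\xi A_1+\lambda)-A_1.
\]
Since $(\xi A_1+\lambda)^{-1}$ is holomorphic in $\xi$ inside the contour, Cauchy's theorem gives
\[
V_\lambda-\lambda(A_2+\lambda)^{-1}=\frac1{2\pi i}\oint\lambda(A_2+\lambda)^{-1}K_\xi(\xi A_1+\lambda)^{-1}d\xi .
\]
The integrand satisfies \eqref{eq:small} with $K=K_\xi$, uniformly in $\xi$. To see that it is bounded in norm, insert the first expression for $K_\xi$. So the trace norm of the left side is $O(\min\{\lambda^{-q_0},\lambda^{-1}\})$. On the other hand, \eqref{eq:mellin} gives
\[
\frac{\sin\pi s}\pi\int_0^\infty\lambda^{s-1}(1-V_\lambda)\,d\lambda=\frac1{2\pi i}\oint N_\xi\,\xi^sA_1^s\,d\xi=G^{2s}A_1^s .
\]
Comparison with \eqref{eq:mellin} for $A_2$ yields $A_2^s\approx G^{2s}A_1^s$. Taking adjoints and replacing $s$ by $\bar s$ yields $A_2^s\approx A_1^sG^{2s}$.
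\end{proof}

By H\"older's inequality, the product of an operator in $\cS_{2q}$ and one in $\cS_q$ lies in $\cS_{q_0}$. Proposition \ref{prop:upper} therefore shows that $[M_u,A]$ and $M_\varrho A$ belong to $\cS_{q_0}$ for smooth $u$. By Lemma \ref{lem:powers},
\begin{equation}\label{eq:local}
M_uA^s\approx A^sM_u,\qquad M_\varrho A^s\approx0 .
\end{equation}
In the same way, if $f$ is smooth and $G$ is a smooth positive function on $\hC$ with $G=|f_{\bar z}|$ near $J$, then $H_f^*H_f-M_GAM_G\in\cS_{q_0}$. Hence
\begin{equation}\label{eq:chain}
(H_f^*H_f)^s\approx(M_GAM_G)^s\approx M_{G^{2s}}A^s\approx A^sM_{G^{2s}} .
\end{equation}

Fix a smooth positive function $g$ on $\hC$ with $g=|R'|$ near $J$.

\begin{lem}\label{lem:scaling}
We have $WA^s\approx A^sM_{g^{2s}}W$ and $A^sW^*\approx W^*A^sM_{g^{2s}}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:relations}, $W$ commutes with $P$ and $WM_f=M_{f\circ R}W$. Hence $WH_f=H_{f\circ R}W$ and $WH_f^*=H_{f\circ R}^*W$. Taking $f=\bar Z$, we get $WA=A'W$, where $A'=H_{\bar Z\circ R}^*H_{\bar Z\circ R}$. Thus $WA^s=A'^sW$ and $A^sW^*=W^*A'^s$. Since $|(\bar Z\circ R)_{\bar z}|=|R'|$ near $J$, the lemma follows from \eqref{eq:chain}.
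\end{proof}

\begin{prop}\label{prop:zeta}
There is $c_0>0$ with the following property. For each smooth positive function $G$ on $\hC$, the function $\tr(M_GAM_G)^s$ continues meromorphically to a neighborhood of the line $\re s=p$. Its only pole on the line is a simple pole at $p$, with residue $c_0\int G^\delta d\nu$.
\end{prop}

\begin{proof}
Choose real smooth functions $u_1,\dots,u_m$, each supported in an open set on which $R$ is injective, such that $\chi=\sum u_i^2$ equals $1$ near $J$. By \eqref{eq:local} and Lemma \ref{lem:scaling},
\[
W^*M_{u_i}A^s\approx W^*A^sM_{g^{2s}}M_{u_ig^{-2s}}\approx A^sW^*M_{u_ig^{-2s}} .
\]
Since $1-\chi$ is a bounded multiple of $\varrho$, the third relation in \eqref{eq:rel} gives
\[
A^s\approx M_\chi A^s=\sum_iM_{u_i}WW^*M_{u_i}A^s\approx\sum_iM_{u_i}WA^sW^*M_{u_ig^{-2s}} .
\]
Let $K(s)$ be the difference of the two ends, a holomorphic $\cS_1$-valued function on $\Pi$. Multiply by $M_a$ for $a\in C(\hC)$ and take traces. The second relation in \eqref{eq:rel} gives
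\begin{equation}\label{eq:functional}
\tr(M_aA^s)=\tr\big(M_{\cL(\chi g^{-2s}a)}A^s\big)+\tr(M_aK(s)),\qquad p<\re s<1 .
\end{equation}

We now restrict this equation to $J$. If $b\in\Lip(\hC)$ vanishes on $J$, then $|b|\le\|b\|_{\Lip}\,\varrho$. So by \eqref{eq:local} the formula
\begin{equation}\label{eq:offJ}
b\longmapsto\tr(M_bA^s)=\tr(M_{b/\varrho}\,M_\varrho A^s)
\end{equation}
defines a holomorphic family of bounded functionals on such $b$, for all $s\in\Pi$. Let $E:\Lip(J)\to\Lip(\hC)$ be Whitney's bounded linear extension operator, and put
\[
\zeta_s(a)=\tr(M_{Ea}A^s),\qquad a\in\Lip(J),\quad\re s>p .
\]
The support of $\chi$ contains no critical point. Hence $\cL(\chi g^{-2s}Ea)-E\cL_{2s}a$ is a Lipschitz function, which vanishes on $J$. It depends boundedly on $a$ and holomorphically on $s$. From \eqref{eq:functional} and \eqref{eq:offJ} we conclude that
\[
\zeta_s\circ(1-\cL_{2s})=\varepsilon_s,\qquad p<\re s<1,
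\]
where $\varepsilon_s\in\Lip(J)^*$ is holomorphic on all of $\Pi$. By Lemma \ref{lem:resolvent}, the formula $\zeta_s=\varepsilon_s\circ(1-\cL_{2s})^{-1}$ continues $\zeta_s$ across the line $\re s=p$. The only possible pole on the line is a simple pole at $p$. The residue is $a\mapsto c_0\int a\,d\nu$, where $c_0=\varepsilon_p(h)/2$.

By \eqref{eq:offJ} and Lemma \ref{lem:powers}(2), the difference $\tr(M_GAM_G)^s-\zeta_s(G^{2s}|_J)$ extends holomorphically to $\Pi$. It remains to show that $c_0>0$. Taking $G=1$ and letting $s$ decrease to $p$ shows that $c_0\ge0$. If $c_0=0$, the Dirichlet series $\tr A^s$, which has positive terms, is regular at $p$. By Landau's theorem it then converges at some $s<p$, which contradicts Proposition \ref{prop:lower}.
\end{proof}

We have reached the main theorem. The integral in it does not depend on the choice of a coordinate with $\infty\notin J$, because the factors coming from $f_{\bar z}$ and from $\mathcal H^\delta$ cancel under a M\"obius map.

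\begin{thm}\label{thm:weyl}
Let $R$ be a hyperbolic rational map of degree $d\ge2$ which is not M\"obius conjugate to $z^{\pm d}$, and let $\delta=\dim_HJ_R$. Consider the Bergman model for any $\Omega$, or, if $R$ is a polynomial with connected Julia set, the polynomial Hardy model. Then there is a constant $c>0$ such that
\[
\lim_{j\to\infty}j\,\mu_j(H_f)^\delta=c\int_{J_R}|f_{\bar z}|^\delta\,d\mathcal H^\delta
\]
for every $f\in C^\infty(\hC)$.
\end{thm}

\begin{proof}
Put $c=c_0/p$, and let $G$ be smooth and positive. By Proposition \ref{prop:zeta} and the Wiener--Ikehara theorem, the number of eigenvalues of $M_GAM_G$ larger than $\lambda$ is asymptotic to $c\lambda^{-p}\int G^\delta d\nu$ as $\lambda\to0$. These eigenvalues are the numbers $\mu_j(HM_G)^2$. Hence
\[
\lim_{j\to\infty}j\,\mu_j(HM_G)^\delta=c\int G^\delta d\nu .
\]
We use Ky Fan's inequality $\mu_{j+k-1}(K_1+K_2)\le\mu_j(K_1)+\mu_k(K_2)$. It shows that the upper and lower limits of $j\mu_j(K)^\delta$ vary continuously under perturbations $K'$ for which $\limsup j\mu_j(K')^\delta$ is small. In particular they do not change under perturbations in $\cS_q$, since $q<\delta$. By Proposition \ref{prop:upper} we may therefore replace $HM_G$ by $M_GH$.

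Now let $a\ge0$ be continuous, and approximate it uniformly by smooth positive functions $G$. The case $G=1$ gives
\[
\limsup_{j\to\infty}j\,\mu_j(M_aH-M_GH)^\delta\le c\,\nu(J)\,\|a-G\|_\infty^\delta .
\]
Hence $j\mu_j(M_aH)^\delta\to c\int a^\delta d\nu$. Finally, $H_f-M_{f_{\bar z}}H\in\cS_q$, and $M_{f_{\bar z}}H$ has the same singular values as $M_{|f_{\bar z}|}H$.
\end{proof}

\begin{ex}
Let $R$ be a monic hyperbolic polynomial with connected Julia set, not conjugate to $z^d$. Let
\[
\psi(w)=w+b_0+b_1w^{-1}+b_2w^{-2}+\cdots
\]
map the exterior of the unit disk conformally onto the basin of infinity. Take $\phi(\zeta)=\psi(1/\zeta)$ and $f(z)=\bar z$ near $J$. The matrix of $H_f$ is the complex conjugate of the Hankel matrix $\Gamma=(b_{k+l+1})_{k,l\ge0}$. Therefore
\[
\mu_j(\Gamma)\sim\big(c\,\mathcal H^\delta(J)/j\big)^{1/\delta}.
\]
Up to a factor and an operator of rank one, $\Gamma$ is the quantized differential of $\psi$ considered in \cite{Con,CMSZ}.

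Similarly, let $\Omega$ be the interior of the filled Julia set and use the Bergman model. The self-commutator of the Bergman shift $T_z$ is $H_{\bar z}^*H_{\bar z}$ restricted to $PL$, so its $j$-th eigenvalue is asymptotic to a positive constant times $j^{-2/\delta}$.

For $R(z)=z^2+\kappa$ with $\kappa$ small, the maps $R|_J$ are all topologically conjugate, so the algebras $\mathcal{OC}_R$ are all isomorphic. The exponent does vary, since $\delta=1+|\kappa|^2/(4\log2)+o(|\kappa|^2)$ by Ruelle \cite{Rue}.
\end{ex}

The Hankel operator also singles out a state on the quotient algebra. Let $\alpha_t$ be the flow on $\cO_R(J)$ which fixes $C(J)$ and satisfies $\alpha_t(S)=|R'|^{it}S$; it exists by \eqref{eq:univ}. KMS states of such flows are studied in \cite{KR}.

\begin{cor}
Under the assumptions of Theorem \ref{thm:weyl}, let $\Tr_\omega$ be any Dixmier trace. If $f$ is smooth and $f_{\bar z}$ has no zero on $J$, then
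\[
\Tr_\omega(M_a|H_f|^\delta)=c\int_Ja\,|f_{\bar z}|^\delta\,d\mathcal H^\delta,\qquad a\in C(\hC).
\]
Moreover $Y\mapsto\Tr_\omega(Y|H|^\delta)/(c\,\nu(J))$ induces a state on $\mathcal{OC}_R\cong\cO_R(J)$ which satisfies the KMS condition for $\alpha$ at inverse temperature $\delta$.
\end{cor}

\begin{proof}
Let $G$ be smooth and positive. By Lemma \ref{lem:powers} at $s=p$, the operator $M_{G^\delta}A^p$ differs from $(M_GAM_G)^p$ by a trace class operator. The eigenvalues of $(M_GAM_G)^p$ are asymptotic to $(c/j)\int G^\delta d\nu$. Hence $\Tr_\omega(M_aA^p)=c\int a\,d\nu$ for smooth positive $a$, and for all continuous $a$ by linearity and continuity. The first formula now follows from \eqref{eq:chain} at $s=p$.

Put $\Psi(Y)=\Tr_\omega(YA^p)$ for $Y$ in the algebra $\mathcal B$ from the proof of Theorem \ref{thm:ext}. Since $A=PAP$, the positive functional $\Psi$ vanishes when $PYP$ is compact, so it factors through $\mathcal{OC}_R$. By \eqref{eq:local} and Lemma \ref{lem:scaling} at $s=p$,
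\[
\Psi(YM_u)=\Psi(M_uY),\qquad\Psi(YW)=\Psi(M_{g^\delta}WY),\qquad\Psi(W^*Y)=\Psi(YW^*M_{g^\delta})
\]
for smooth $u$ and all $Y\in\mathcal B$. These identities give $\Psi(Y'Y)=\Psi(Y\alpha_{i\delta}(Y'))$ in the quotient when $Y'$ is $u$, $S$ or $S^*$. The condition passes to products, and so holds on a dense invariant $*$-subalgebra of analytic elements.
\end{proof}

\begin{rem}
Theorem \ref{thm:ext} allows arbitrary dynamics, but Theorem \ref{thm:weyl} uses hyperbolicity through (H1)--(H4) and the absence of critical points on $J$. We do not know what replaces it for parabolic or critically recurrent maps, and we have no closed formula for $c$.
\end{rem}

\end{document}
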